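# STABLE MAPS OF ARBITRARY GENUS TO FLAG SPACES

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Let $W=G/P$ be a split flag space of positive dimension. In [M], Manin summed the strata of the spaces of genus zero stable maps to $W$ over trees. The outcome is a universal equation in which $W$ enters through one rational function, its Eisenstein series.

Getzler and Pandharipande [GP] and Bagnarol [Ba] obtained the genus zero Betti numbers for projective spaces and Grassmannians. Kannan and Song [KS] studied higher genus for $W=\mathbf P^r$. In this paper we treat all genera and all flag spaces.

We work over a finite field $k=\mathbf F_q$, and $k_r$ denotes its extension of degree $r$.

**0.1. Definition.** *The mass of a finite groupoid is the sum of $1/|\mathrm{Aut}|$ over its isomorphism classes. For $2g-2+n>0$, let $\#\overline{\mathcal M}_{g,n}(W,\beta)$ be the mass of the groupoid of $n$-pointed stable maps over $k$ of genus $g$ and class $\beta$ (see [BM]). Put*
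$$\Phi_{g,n}(z)=\sum_\beta \#\overline{\mathcal M}_{g,n}(W,\beta)\,z^\beta .$$

These masses determine the virtual Poincaré polynomials. Indeed, fix $g,n,\beta$ and a large prime $p$. The trace formula [Be] writes the mass over $\mathbf F_{p^r}$ as $\sum\pm\lambda^r$, and the weights of the numbers $\lambda$ give the virtual Poincaré polynomial of the complex moduli space [D].

Two difficulties are absent in genus zero. The number of maps from a smooth curve depends on its Brill–Noether theory. Moreover, if the dual graph has cycles, homogeneity of $W$ no longer removes the incidence conditions at the nodes. Our main result is that both difficulties are confined to finitely many degrees. Let $\sigma\in H_2(W)$ be the image of the sum of the positive coroots.

**0.2. Theorem.** *The series $\Phi_{g,n}$ is the finite sum (2.6) over pairs $(C,f)$ of the following kind. Here $C$ is a stable $n$-pointed curve of genus $g$ over $k$, and $f$ maps its normalization to $W$. On a component of genus $g_v$ carrying $s_v$ branches of nodes, $f$ has degree at most*
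$$(2g_v+\max(s_v,1))\,\sigma .$$
*The contribution of $(C,f)$ depends only on the dual graph with its Frobenius action, the zeta functions of the components, the degrees of $f$, and the relative position of the two values of $f$ at each node.*

The bound does not depend on $q$. So one stack of finite type controls the virtual Poincaré polynomials of $\overline M_{g,n}(W,\beta)$ for all $\beta$.

This is not a closed formula, since we do not evaluate the low degree counts (see 3.4 d)). They do drop out of the leading term in large degree. Let $|\beta|$ be the sum of the coordinates of $\beta$ in the basis of Schubert curves. Let $w_{g,n}$ be the mass of the groupoid of connected trivalent graphs with first Betti number $g$ and $n$ labelled legs.

**0.3. Theorem.** *There are constants $\rho,\lambda>0$, depending only on $W$ and $q$ and defined in 3.2, with the following property. Put $\ell=3g-3+2n$. As $d\to\infty$,*
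$$\sum_{|\beta|=d}\#\overline{\mathcal M}_{g,n}(W,\beta)=
\frac{w_{g,n}}{|W(k)|^{\,g-1}}\Bigl(\frac{q^2}{q+1}\Bigr)^{2g-2+n}\Bigl(\frac{q-1}{2q\lambda}\Bigr)^{\ell/2}\frac{d^{\,\ell/2-1}}{\Gamma(\ell/2)}\,\rho^{-d}\,\bigl(1+O(d^{-1/2})\bigr).$$

The main step is Theorem 1.2. It gives an explicit denominator and a degree bound, uniform in the curve and in $q$, for the Eisenstein series of any parabolic subgroup with prescribed values.

For one fixed curve, rationality of such series is due to Harder [H] and Morris [Mo]. The reduction to Riemann–Roch in rank one follows Kapranov [Ka], who treated $G/B$ without prescribed values. Lemma 1.5.1 is a geometric form of a classical property of Eisenstein series. Summation over stable graphs goes back to [GK], and the dominance of trivalent graphs in 3.3 is the mechanism found by Wright [Wr] in graph enumeration.

## §1. Maps with prescribed values

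**1.1. Notation.** Let $G$ be split, semisimple and simply connected. Denote the simple roots by $a_i$ and the simple coroots by $\alpha_i$, $i\in I$. Put $N=\bigoplus\mathbf Z\alpha_i$ and $N^+=\bigoplus\mathbf Z_{\ge0}\alpha_i$. For $\beta=\sum n_i\alpha_i\in N_{\mathbf Q}$, put $h(\beta)=\sum n_i$ and $z^\beta=\prod z_i^{n_i}$. We identify $N$ with $H_2(G/B)$.

Let $J\subset I$ index the simple roots of the Levi factor of $P$. Then $H_2(W)=N/\bigoplus_{j\in J}\mathbf Z\alpha_j$, so monomials for $W$ are obtained by putting $z_j=1$ for $j\in J$. Degrees are compared coordinatewise. Denote by $R_W$ the set of positive coroots with non-zero image in $H_2(W)$.

In this section $C$ is a smooth, projective, geometrically connected curve of genus $g$ over $k$, with zeta function
$$\zeta_C(x)=\frac{P_C(x)}{(1-x)(1-qx)} .$$
Let $S$ be an effective divisor of degree $s$, not necessarily reduced, and put $m=2g+\max(s,1)$. Define
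$$\delta(x)=(1-q^2x)P_C(x)\quad\text{if } S=0,\qquad
\delta(x)=(1-q^2x)P_C(x)\,\frac{\prod_{y\in \operatorname{supp}S}(1-x^{\deg y})}{1-x}\quad\text{if } S\ne0 .$$
This is a polynomial of degree at most $m$ with constant term $1$. For a function $\phi$ on the finite set $W(S)$, put
$$E(\phi;z)=\sum_{f:\,C\to W}\phi(f|_S)\,z^{\deg f},\qquad D(z)=\prod_{\alpha\in R_W}\delta\bigl(q^{h(\alpha)-1}z^\alpha\bigr).$$

**1.2. Theorem.** *The product $D(z)E(\phi;z)$ involves only monomials $z^\beta$ with $\beta\le m\sigma$. Hence*
$$E(\phi;z)=\sum_{\deg f\le m\sigma}\phi(f|_S)\,K^{C,S}_{\deg f}(z),\qquad K^{C,S}_\beta(z)=\frac{[z^\beta D(z)]_{\le m\sigma}}{D(z)},\tag{1.1}$$
*where the brackets retain the monomials of degree $\le m\sigma$.*

The proof occupies 1.3–1.6. We will use formal series that are infinite in all directions. They form a module over the Laurent polynomials.

**1.3. Rank one.** Let $V$ be a vector bundle of rank two on $C$. For a line bundle $M$, put $n(M)=\frac12\deg V-\deg M$. A section $f$ of $\mathbf P(V)$ is a line subbundle $M\subset V$, and we write $n(f)=n(M)$. For a function $\phi$ on $\mathbf P(V)(S)$, put
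$$X(\phi;x)=\sum_f\phi(f|_S)\,x^{n(f)},\qquad x'=\frac1{q^2x}.$$

**1.3.1. Lemma.** *There are operators $A_0,\dots,A_m$ on the functions on $\mathbf P^1(S)$, commuting with $PGL_2(\mathcal O_S)$ and depending only on $(C,S)$, such that for all $V$ and $\phi$*
$$\delta(x)\,X(\phi;x)=\sum_{j=0}^m x^j\,X(A_j\phi;x').$$

**Proof.** Let $F$ be a function on $V|_S$ invariant under $\mathcal O_S^*$. For $t:M\to V$, the value $F(t|_S)$ is well defined. Put
$$\Theta(F;x)=\sum_{M\in\operatorname{Pic}C}x^{n(M)}\sum_{t:\,M\to V}F(t|_S).$$
The terms with $t=0$ give a multiple of the doubly infinite series $\sum x^n$, which is killed by $1-x$.

A non-zero $t$, taken up to $k^*$, amounts to its saturation $f$ and its divisor of zeros $Y$. The value $F(t|_S)$ depends only on $f|_S$ and on the divisor $\min(Y,S)$. Summing over $Y$, we find that the terms with $t\ne0$ give
$$(q-1)\,\zeta_C(x)\,X(J_xF;x),\tag{1.2}$$
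where $J_x$ is a polynomial in $x$ of degree $\le s$ whose coefficients are $GL_2(\mathcal O_S)$-equivariant operators.

Put $\widehat F(v')=\sum_vF(v)\chi(\det(v,v'))$, where $\chi$ is an additive character of $\mathcal O_S$ non-trivial on every non-zero ideal. By invariance under units, $\widehat F$ depends neither on $\chi$ nor on the trivialization of $\det V|_S$.

Put $M'=M^{-1}\otimes\det V\otimes K_C^{-1}(-S)$. By Serre duality, the restrictions to $S$ of $\operatorname{Hom}(M,V)$ and $\operatorname{Hom}(M',V)$ are each other's annihilators. Finite Poisson summation and Riemann–Roch give
$$\sum_{t:\,M\to V}F(t|_S)=q^{2n(M)+2-2g-2s}\sum_{t':\,M'\to V}\widehat F(t'|_S).$$
Since $n(M')=2g-2+s-n(M)$, this says that
$$\Theta(F;x)=q^{2g-2}x^{2g-2+s}\,\Theta(\widehat F;x').\tag{1.3}$$

Suppose that $S\neq0$. Let $F$ equal $\phi$ on the vectors that vanish at no point of $S$, and $0$ elsewhere. Then $F(0)=0$ and $J_xF=\prod_y(1-x^{\deg y})\,\phi$. Multiply (1.3) by
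$$(1-qx)(1-q^2x)=q^3x^2(1-x')(1-qx').$$
The terms with $t'=0$ disappear, and (1.2) yields
$$\delta(x)X(\phi;x)=q^{2g+1}x^{2g+s}P_C(x')\,X(J_{x'}\widehat F;x').$$
The operator $x^{2g+s}P_C(x')J_{x'}$ is a polynomial in $x$ of degree $\le 2g+s$, as required.

For $S=0$, take $F=\phi$ and multiply also by $1-x$. This removes the terms with $t=0$ and raises the degree to $2g+1$. ∎

**1.4. Complete flags.** By a *flag bundle* we mean a Zariski locally trivial bundle $\mathcal B\to C$ with fiber $G/B$ and structure group $G_{ad}$. It has projections $\mathcal B\to\mathcal B_i$, $i\in I$, with fiber $\mathbf P^1$.

The degree $\beta\in N_{\mathbf Q}$ of a section $f$ is defined by requiring that $\langle\beta,a_i\rangle$ be the degree of $f^*T_{\mathcal B/\mathcal B_i}$. Each degree occurs finitely many times. All degrees lie in some translate $\beta_0+N^+$, with $\beta_0=0$ for the trivial bundle. Define $E_{\mathcal B}(\phi;z)$ by summing over sections, and let $D$ be as in 1.1 for $W=G/B$.

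**1.4.1. Proposition.** *The series $D\cdot E_{\mathcal B}(\phi;z)$ has finitely many terms. For the trivial bundle, its exponents lie in the zonotope $\Delta=\sum_{\alpha>0}[0,m]\,\alpha$.*

**Proof.** Let the Weyl group act on series by
$$w*\bigl(q^{h(\beta)}z^\beta\bigr)=q^{h(w\beta)}z^{w\beta}.$$

Fix $i$ and a section $\bar f$ of $\mathcal B_i$. Its lifts $f$ are the sections of some $\mathbf P(V)$. Their degrees are $\beta^\perp+n(f)\alpha_i$, where $\beta^\perp$ is $s_i$-invariant and depends only on $\bar f$. Note that $s_i*z_i=1/(q^2z_i)$.

Apply Lemma 1.3.1 and sum over $\bar f$; each $\beta^\perp$ occurs finitely many times. We obtain
$$\delta(z_i)\,E_{\mathcal B}(\phi;z)=\sum_{j=0}^m z_i^{\,j}\;s_i*E_{\mathcal B}(A_{i,j}\phi;z),\tag{1.4}$$
where $A_{i,j}$ acts as $A_j$ on the fibers of $\mathcal B(S)\to\mathcal B_i(S)$.

Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced word. The coroots $\gamma_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$ are positive and distinct. Apply successively the transform of (1.4) for $i=i_j$ by $s_{i_1}\cdots s_{i_{j-1}}$. This shows that
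$$\prod_{j=1}^l\delta\bigl(q^{h(\gamma_j)-1}z^{\gamma_j}\bigr)\cdot E_{\mathcal B}(\phi;z)$$
is a linear combination of series $z^{\sum n_j\gamma_j}\;w*E_{\mathcal B}(\phi';z)$ with $0\le n_j\le m$.

Multiplying by the remaining factors of $D$, we see that the exponents of $D\cdot E_{\mathcal B}$ lie in $\Delta+w(\beta_0+N^+)$. This holds for every $w$.

Given a real linear form $\xi$, choose $w$ such that $\xi\le0$ on $wN^+$. Then all exponents satisfy $\xi\le\max_\Delta\xi+\xi(w\beta_0)$. So they form a bounded set, which lies in $\Delta$ if $\beta_0=0$. ∎

**1.5. The value at $z=1$.** Write $E_{\mathcal B}(z)$ for the series with $S=0$ and $\phi=1$. It is a rational function by 1.4.1.

**1.5.1. Lemma.** *For every flag bundle, $E_{\mathcal B}(z)$ is regular at $z=1$, and $E_{\mathcal B}(1)=1$.*

**Proof.** Suppose that $S$ is supported in at most one closed point. Every zero of $\delta$ then has absolute value $q^{-2}$ or $q^{-1/2}$, or is a root of unity other than $1$. So $D(1)\ne0$, and every $E_{\mathcal B}(\phi;z)$ is regular at $z=1$.

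Let $\mathcal B$ and $\mathcal B'$ be identified outside one closed point $y$. Their sections correspond bijectively. The difference of the two degrees is given by a locally constant function on the compact set $\mathcal B(\widehat{\mathcal O}_y)$. It therefore depends only on $f|_S$ for a large multiple $S$ of $y$. Thus
$$E_{\mathcal B'}(z)=\sum_\gamma z^\gamma E_{\mathcal B}(\phi_\gamma;z),\qquad\sum_\gamma\phi_\gamma=1,$$
with finite sums, and $E_{\mathcal B'}(1)=E_{\mathcal B}(1)$. Any two flag bundles are linked by finitely many such steps, so this value is independent of $\mathcal B$.

To find it, we use the Gindikin–Karpelevich formula for the constant term (see [H], [Mo]). It states that a weighted mean of $E_{\mathcal B}(z)$, over the finitely many bundles induced from the unipotent radical of $B$, equals
$$\sum_w\ \prod_{\alpha>0,\ w\alpha<0}q^{1-g}\,\frac{\zeta_C(q^{h(\alpha)}z^\alpha)}{\zeta_C(q^{h(\alpha)-1}z^\alpha)} .\tag{1.5}$$
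At $z=1$ all factors are regular, and those with $h(\alpha)=1$ vanish. Every $w\ne1$ makes some simple coroot negative. So (1.5) equals $1$ at $z=1$. ∎

**1.6. Proof of Theorem 1.2.** Pull $\phi$ back to $(G/B)(S)$, and let $\widetilde E$ be the corresponding series for $G/B$. Regard it as a power series in the $z_i$ with $i\notin J$, whose coefficients are series in $z_J=(z_j)_{j\in J}$.

The lifts of a map $f:C\to W$ to $G/B$ are the sections of a flag bundle with fiber $P/B$. By Lemma 1.5.1 for the Levi factor, each coefficient of $\widetilde E$ is a rational function of $z_J$ regular at $z_J=1$. By the same Lemma,
$$\widetilde E\,\big|_{z_J=1}=E(\phi;z).\tag{1.6}$$

Factor the denominator for $G/B$ as $D'D''$, where $D''$ collects the factors with $\alpha\in R_W$. By 1.4.1, the exponents of $D'D''\widetilde E$ have images $\le m\sigma$ in $H_2(W)$. Since $D'$ is a non-zero polynomial in $z_J$ alone, the same holds for $D''\widetilde E$. Putting $z_J=1$ proves the first assertion.

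Finally, $DE=[DE]_{\le m\sigma}$, and this is (1.1). ∎

**1.7. Example.** Let $e(z)$ be the series counting maps $\mathbf P^1\to W$ with a given value at $\infty$. On $\mathbf P^1$ all bundles in (1.5) are trivial.

Macdonald's identity [Mac] states that
$$\sum_w\prod_{\alpha>0}\frac{1-qu^{w\alpha}}{1-u^{w\alpha}}=|(G/B)(k)| .$$
Apply it to (1.5) with $u^\alpha=q^{h(\alpha)}z^\alpha$, and then use (1.6) and $e(0)=1$. We recover the classical formula
$$e(z)=\prod_{\alpha\in R_W}\frac{1-q^{h(\alpha)}z^\alpha}{1-q^{h(\alpha)+1}z^\alpha}.\tag{1.7}$$

## §2. The generating function

For any counting series defined below over $k$, a subscript $r$ denotes the same series formed over $k_r$, with $z^\beta$ replaced by $z^{r\beta}$.

**2.1. Trees.** Let $\varphi(z)$ be the mass series of one-pointed stable maps of genus zero with a given value at the marked point. By homogeneity it does not depend on this value. Put
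$$H=\prod_{y\in\mathbf A^1,\ \deg y\ge2}(1+\varphi_{\deg y}),$$
the product being over closed points.

Identify the component carrying the marked point with $(\mathbf P^1,\infty)$. This can be done in $q(q-1)$ ways. The stable map then consists of a map from this component, together with an optional one-pointed stable map over the residue field of each closed point of $\mathbf A^1$.

Stability excludes only a constant map with no tree, or with a single tree at a rational point. Hence $q(q-1)\varphi=eH(1+\varphi)^q-1-q\varphi$, that is,
$$1+q^2\varphi=e\,H\,(1+\varphi)^q .\tag{2.1}$$
Together with (1.7), this determines $\varphi$ recursively.

**2.2. Chains.** For $a,b\in W(k)$, let $\mathsf E(a,b)$ count the maps $\mathbf P^1\to W$ with $f(0)=a$ and $f(\infty)=b$. Fix a point of $\mathbf P^1(k_2)\setminus\mathbf P^1(k)$. For $b\in W(k_2)$, let $\mathsf E'(b)$ count the maps over $k$ sending this point to $b$. By Theorem 1.2, these are rational functions determined by the maps of degree $\le2\sigma$.

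Let $T(a,b)$ be the mass series of two-pointed stable maps of genus zero with values $a,b$, whose two points lie on one component. Arguing as in 2.1, we get the matrix identity
$$T=\frac{(1+\varphi)^{q-1}H\,\mathsf E-1}{q-1}.\tag{2.2}$$
An arbitrary two-pointed stable map is a chain of such maps. If the empty chain is included, chains are counted by
$$\Pi=(1-T)^{-1}.\tag{2.3}$$

The row sums of $\mathsf E$ equal $e$. So, by (2.1), the row sums of $T$ and of $\Pi$ are respectively
$$\tau=\frac{(q+1)\varphi}{1+\varphi},\qquad\pi=\frac{1+\varphi}{1-q\varphi}.\tag{2.4}$$

We also need chains whose two ends are conjugate over $k$, one of them having the value $a\in W(k_2)$. Such a chain consists of a half defined over $k_2$, its conjugate, and a middle. The middle is either a node with value in $W(k)$, or a component with two conjugate special points. The automorphisms of $\mathbf P^1$ fixing both of these points form a group of order $q+1$. So these chains are counted by the vector
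$$\Pi'=\Pi_2\cdot\left(\mathbf 1+\frac1{q+1}\Bigl(\frac{(1+\varphi)^{q+1}H}{1+\varphi_2}\,\mathsf E'-\mathbf 1\Bigr)\right),\tag{2.5}$$
where $\mathbf 1$ is the characteristic function of $W(k)\subset W(k_2)$.

**2.3. Stable curves.** Now let $C$ be a stable $n$-pointed curve of genus $g$ over $k$, and let $C^\circ$ be the complement of its nodes and marked points. Write its normalization as $\widetilde C=\coprod_vC_v$, with $C_v$ irreducible over $k$.

We regard $C_v$ as a curve of genus $g_v$ over its field of constants $k_{r_v}$, and measure degrees on $C_v$ over this field. Let $S_v\subset C_v$ be the reduced preimage of the nodes, $s_v$ its degree, and $m_v=2g_v+\max(s_v,1)$.

Consider a map $f=(f_v):\widetilde C\to W$ and a node $\nu$ of degree $r$. If the branches $\nu',\nu''$ are defined over $k_r$, put $\Pi_\nu(f)=\Pi_r(f(\nu'),f(\nu''))$. Otherwise put $\Pi_\nu(f)=\Pi'_r(f(\nu'))$.

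**2.4. Theorem.** *We have*
$$\Phi_{g,n}(z)=\pi^n\sum_C\frac{1}{|\operatorname{Aut}C|}\prod_{y\in C^\circ}(1+\varphi_{\deg y})
\sum_{\substack{f:\,\widetilde C\to W\\ \deg f_v\le m_v\sigma}}\ \prod_vK^{C_v,S_v}_{\deg f_v}(z^{r_v})\ \prod_\nu\Pi_\nu(f).\tag{2.6}$$
*Here $C$ runs over the isomorphism classes in $\overline{\mathcal M}_{g,n}(k)$, and $y$, $\nu$ are closed points.*

**Proof.** Fix $C$, and consider stable maps $C'\to W$ together with an identification of the stabilization of $C'$ with $C$. The components not contracted by $C'\to C$ give a map $f:\widetilde C\to W$.

Over a closed point of $C$, the fiber of $C'$ is a point or a curve of genus zero defined over the residue field. Over $y\in C^\circ$ this curve is a tree as in 2.1. Over a marked point it is a chain with one prescribed value. Over a node it is a chain with both values prescribed by $f$.

Conversely, these pieces can be chosen independently and glued, and the automorphism group is the product of their automorphism groups. Hence
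$$\Phi_{g,n}(z)=\pi^n\sum_C\frac{1}{|\operatorname{Aut}C|}\prod_{y\in C^\circ}(1+\varphi_{\deg y})\sum_{f:\,\widetilde C\to W}\ \prod_vz^{r_v\deg f_v}\prod_\nu\Pi_\nu(f).\tag{2.7}$$

The last product depends only on the restrictions $f_v|_{S_v}$. Fix these restrictions. The inner sum then becomes a product of series $E(\phi_v;z^{r_v})$, where $\phi_v$ is the characteristic function of a point of $W(S_v)$. Applying (1.1) to each factor gives (2.6). ∎

The weight $\Pi_\nu(f)$ is invariant under $G(k_r)$. An intersection of two parabolic subgroups is connected. So, by Lang's theorem, this weight depends only on the relative position of the two values at $\nu$. This completes the proof of Theorem 0.2.

## §3. Maps of large degree

From now on, $z^\beta$ is specialized to $z^{|\beta|}$, with one complex variable $z$.

**3.1. The vertices.** Put $c=\max_{i\notin J}(-K_W\cdot\alpha_i)$ and $R=q^{-c}$. Let $w_J$ be the longest element of the Weyl group of the Levi factor. It permutes $R_W$, and $-K_W\cdot\alpha=h(\alpha)+h(w_J\alpha)$. Therefore
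$$h(\alpha)+1\le c\,|\alpha|\qquad(\alpha\in R_W),$$
with equality for $\alpha=w_J\alpha_i$ and a suitable $i$.

The zeros of $\delta$ have absolute value at least $q^{-2}$. So, by Theorem 1.2, all the series $E(\phi_v;z^{r_v})$, $\mathsf E_r$ and $\mathsf E'_r$ are holomorphic for $|z|<R$. By (1.7), $e(z)\to\infty$ as $z$ increases to $R$.

**3.2. The singularity of $\varphi$.** Let $\rho$ be the radius of convergence of $\varphi$, and put $a=eH$.

**3.2.1. Proposition.** *We have $0<\rho<R$ and $\varphi(\rho)=1/q$. On some disc of radius larger than $\rho$, all $\varphi_r$ with $r\ge2$ are holomorphic and satisfy $|\varphi_r|=O(\vartheta^r)$ with $\vartheta<1/q$. Moreover, $\varphi_r(\rho)<q^{-r}$ for $r\ge 2$.*

**Proof.** *Positivity.* By (2.1), the coefficients of $\varphi$ are rational functions of $q$.

For large $p$, the fiber of $\overline{\mathcal M}_{0,1}(W,\beta)\to W$ is a non-empty smooth proper Deligne–Mumford stack of dimension $-K_W\cdot\beta-2$. Its mass over $\mathbf F_{p^r}$ is a finite exponential sum in $r$. Such a sum can be a rational function of $p^r$ only if it is a Laurent polynomial in $p^r$. By purity, the coefficients of this polynomial are Betti numbers.

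Thus, for every $q$,
$$\varphi=\sum_j x_j,\qquad\varphi_r=\sum_jx_j^{\,r},\qquad x_j=q^{i_j}z^{d_j},\quad 0\le i_j\le c\,d_j,$$
and each $d\ge1$ occurs among the $d_j$, finitely many times.

*Convergence near zero.* Write (2.1) as
$$q(q-1)\varphi=eH(1+\varphi)^q-1-q\varphi .$$
The right side has non-negative coefficients as a series in $z,\varphi,\varphi_2,\dots$. Its terms of degree $\le d$ involve only the $x_j$ with $d_j<d$.

Let $z>0$, and suppose that these $x_j$ have sum at most $y$. Then the sum of their $r$-th powers is at most $y^r$. Hence the sum of the $x_j$ with $d_j\le d$ is $O(z)+O(y^2)$, uniformly in $d$. Choose $y$ small and then $z$ small, so that this bound is at most $y$. Induction on $d$ gives $\rho>0$.

*The bound at $\rho$.* By (2.1), $a$ converges on $[0,\rho)$, and there
$$a=\theta(\varphi),\qquad\theta(y)=\frac{1+q^2y}{(1+y)^q}.$$
The function $\theta$ increases for $y<1/q$ and decreases for $y>1/q$. Both $a$ and $\varphi$ increase with $z$, so $\varphi(\rho)\le1/q$. Then $e$ is bounded on $[0,\rho)$, and $\rho<R$.

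There is more than one $x_j$. Hence $\max_jx_j(\rho)<1/q$ and $\varphi_r(\rho)<q^{-r}$ for $r\ge2$.

*Continuation of $\varphi_r$.* We have $x_j(\rho)\le(\rho/R)^{d_j}$. If $1<\eta^2<R/\rho$, it follows that $x_j(\eta\rho)^2\le x_j(\rho)$, so $\sum_j x_j(\eta\rho)^2$ converges. For $\eta$ close to $1$ we also have $\vartheta=\max_jx_j(\eta\rho)<1/q$. This gives the estimate for $\varphi_r$ on $|z|\le\eta\rho$.

In particular, $a$ is holomorphic beyond $\rho$. If $\varphi(\rho)<1/q$, the equation $a=\theta(\varphi)$ would continue $\varphi$ analytically past $\rho$. This contradicts Pringsheim's theorem. ∎

Thus the constants of Theorem 0.3 are defined by
$$a(\rho)=\frac{q^q}{(q+1)^{q-1}},\qquad\lambda=\frac{\rho\,a'(\rho)}{a(\rho)} .$$

Call a *slit disc* a set $\{|z|<\rho'\}\setminus[\rho,\rho')$ with $\rho'>\rho$. For $|z|\le\rho$ and $z\ne\rho$ we have $|\varphi(z)|<1/q$, since all coefficients of $\varphi$ in degrees $\ge1$ are positive. There $\theta'(\varphi)\ne0$. At the critical point,
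$$(\log\theta)''(1/q)=-\frac{q^3(q-1)}{(q+1)^2}.$$
So $\varphi$ and $\pi$ continue to a slit disc. Near $\rho$, formula (2.4) gives
$$\varphi=\frac1q+O(\pi^{-1}),\qquad\pi=\Bigl(\frac{q-1}{2q\lambda}\Bigr)^{1/2}(1-z/\rho)^{-1/2}+O(1).\tag{3.1}$$

**3.3. Proof of Theorem 0.3.** We examine the factors of (2.7).

*Bounded factors.* A curve has $O(q^r)$ closed points of degree $r$. So, by 3.2.1, the product over $C^\circ$ is a power of $1+\varphi$ times a function holomorphic beyond $\rho$.

For $r\ge2$, the matrix $T_r$ has non-negative coefficients and is holomorphic beyond $\rho$. Its row sums at $\rho$ are less than $1$, by (2.4) and the inequality $\varphi_r(\rho)<q^{-r}$. Hence $\Pi_r$ is holomorphic beyond $\rho$.

By (2.5), each $\Pi'_r$ with $r\ge1$ is then holomorphic and bounded on a slit disc. Only finitely many $\Pi_r$ and $\Pi'_r$ occur.

*Rational nodes with rational branches.* The matrix $T(\rho)$ is symmetric and has row sums $1$. Its entries are positive, because $G(k)$ is generated by root subgroups, and so any two points of $W(k)$ are joined by a map from $\mathbf P^1$.

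Suppose that $T(z)v=v$ with $v\ne0$ and $|z|\le\rho$. Then $|v|\le T(\rho)|v|$ entrywise. This forces $|v|$ to be constant and $|T(z)|=T(\rho)$ entrywise. By (2.2), the diagonal entries have positive coefficients in all degrees $\ge1$. So $z=\rho$, and then $v$ is constant.

Thus $1-T$ is invertible on the vectors with sum zero throughout the closed disc. On a slit disc we obtain
$$\Pi(a,b)=\frac{\pi}{|W(k)|}+O(1).\tag{3.2}$$

*The leading term.* A curve with $\kappa$ rational nodes having rational branches contributes $O(\pi^{n+\kappa})$ to (2.7). We have $\kappa\le3g-3+n$. Equality holds exactly for the curves glued from three-pointed lines over $k$ along a trivalent graph. The automorphism group of such a curve is that of the graph.

For these curves, (3.2) decouples the components to leading order. By (2.1) and (3.1), each of the $2g-2+n$ components contributes
$$|W(k)|\,eH(1+\varphi)^{q-2}=|W(k)|\,\frac{1+q^2\varphi}{(1+\varphi)^2}=|W(k)|\,\frac{q^2}{q+1}+O(\pi^{-1}).$$
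Each of the $3g-3+n$ nodes contributes $\pi/|W(k)|$. So $\Phi_{g,n}$ is holomorphic on a slit disc, and near $\rho$
$$\Phi_{g,n}=w_{g,n}\,|W(k)|^{1-g}\Bigl(\frac{q^2}{q+1}\Bigr)^{2g-2+n}\pi^{\ell}+O(\pi^{\ell-1}).\tag{3.3}$$

For $b>0$, the $d$-th coefficient of $(1-z/\rho)^{-b}$ is $\rho^{-d}d^{b-1}\Gamma(b)^{-1}(1+O(1/d))$. By [FO], a function holomorphic on a slit disc and $O(|1-z/\rho|^{-b})$ near $\rho$ has coefficients $O(\rho^{-d}d^{b-1})$. Since $\ell\ge2$, the Theorem follows from (3.1) and (3.3). ∎

**3.4. Comments and supplements.**

a). *The universal equation.* If the factor $H$ is omitted, (2.1) becomes equation (2.12) of [M] at $t=0$, with our $q$ in place of $q^2$. The factor $H$ accounts for the trees permuted by Frobenius.

Likewise, the expression (2.4) for $\pi$ is the value of $\psi_t$ at $t=0$ prescribed by the differential equation (2.15) of [M]. By (3.3), the ramification point of this equation governs the growth in every genus.

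b). *The constants.* We have $w_{0,3}=1$ and $w_{1,1}=1/2$. Attaching a new leg to an edge or to a leg gives $w_{g,n+1}=(3g-3+2n)\,w_{g,n}$. Counting pairings of half-edges gives
$$\sum_{g\ge2}w_{g,0}\,x^{g-1}=\log\sum_{j\ge0}\frac{(6j-1)!!}{(2j)!\,36^j}\,x^j=\frac5{24}x+\dots$$

c). *Fewer degrees for $G/B$.* Take the coefficient of $z^\beta$ in (1.4). If $\langle\beta,a_i\rangle>m$, this expresses the counts in degree $\beta$ through counts in smaller degrees. So only the effective $\beta$ with $\langle\beta,a_i\rangle\le m$ for all $i$ are needed. For $W=\mathbf P^1$ and $S=0$ these are the degrees $\le g$.

d). *What remains unevaluated.* The low degree counts contain real Brill–Noether information. For $W=\mathbf P^1$ and $g\ge2$, the number of maps of degree two is $q^3-q$ if $C$ is hyperelliptic, and $0$ otherwise. Summed over $C$, the counts in degrees up to $g$ include point counts of Hurwitz spaces. Theorem 0.2 shows that no new information of this kind appears beyond the stated bound.
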